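\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\dif}{\mathrm{d}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sg}{\mathcal{S}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\Hs}{\mathscr{H}}
\newcommand{\F}{\mathscr{F}}

\begin{document}

\title[Sobolev Regularity for Semilinear SPDE\MakeLowercase{s}]{A Short Proof of Sobolev Regularity for Semilinear Stochastic Partial Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hofmanov\'a's theorem on continuous $W^{m,p}$-valued solutions of semilinear parabolic stochastic equations on the torus. Superposition operators do not grow linearly in $W^{m,p}$, but they do once every derivative of order $k$ is measured by its $k$-th root. Existence, the moment estimate and continuity of paths then follow from a single fixed point argument.
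\end{abstract}

\maketitle

\section{Introduction}

This note concerns the spatial regularity of solutions to the semilinear problem
\begin{equation}\label{eq}
\begin{split}
\dif u&=\big[\A u+F(u)\big]\dif t+\sigma(u)\,\dif W,\quad x\in\T^N,\;t\in(0,T),\\
u(0)&=u_0.
\end{split}
\end{equation}
Here $-\A$ is strongly elliptic of order $2l$, the drift $F(u)$ is a sum of derivatives of order less than $2l$ of nonlinear functions of $u$, and $\sigma$ is a superposition operator.

Sobolev regularity for linear SPDEs is classical (see Krylov \cite{krylov}), and $L^p$-valued solutions of second order semilinear equations were constructed by Gy\"ongy and Rovira (see \cite{gr}). Hofmanov\'a \cite[Theorem 2.1]{hof} proved that \eqref{eq} has a solution with continuous paths in $W^{m,p}$ if $u_0$ has suitable moments in $W^{m,p}$ and $W^{1,mp}$. Later work treats H\"older regularity for second order quasilinear equations (see \cite{ddh}) and regularization at positive times (see \cite{av}), under different hypotheses. We know of no other proof of Hofmanov\'a's theorem in its full generality, and our aim is to give a simpler one.

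The obstacle is that, for $m\geq2$, a map $z\mapsto G(z)$ is in general neither Lipschitz nor of linear growth in $W^{m,p}$. In \cite{hof} this is overcome in three stages. The equation is solved in $L^p$, the Picard iterates are bounded in $W^{1,mp}$, and that bound is inserted into a superlinear composition estimate from \cite{rs} to bound the iterates in $W^{m,p}$.

Our starting point is that linear growth can be restored. In one variable, for instance, the identity $G(z)''=G'(z)z''+G''(z)(z')^2$ gives
$$|G(z)'|+|G(z)''|^{1/2}\leq C\big(|z'|+|z''|^{1/2}\big)$$
at every point, and the same holds to any order. This leads to a functional $\Phi$ which controls the $W^{m,p}$-norm and satisfies $\Phi(G(z))\leq C\Phi(z)$. The usual contraction in $L^2$ therefore leaves a closed set of regular processes invariant, and its fixed point is regular. The composition estimate and the successive stages of \cite{hof} are not needed. Neither are fractional powers of $\A$ or weak-star limits of processes.

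Several ingredients are borrowed. From \cite{hof} we keep the mild formulation, the maximal inequality for stochastic convolutions, and the plan of contracting in a weak norm while estimating a strong one. Carrying out this plan on an invariant closed set is a device of Kato (see \cite{kato}). The role of $W^{m,p}\cap W^{1,mp}$ for compositions was noticed by Adams and Frazier (see \cite{af}). The homogeneity of the chain rule behind it is well known, and Antoniouk and Antoniouk used functionals weighted like $\Phi$ to estimate derivatives of flows with respect to initial data (see \cite{aa}). Our contribution is to run the whole argument for \eqref{eq} with such a functional.

Section \ref{setting} contains the hypotheses, three standard linear facts and the theorem. In Section \ref{prelim} we prove one nonlinear and one linear estimate, and in Section \ref{proof} we combine them.

\section{Setting and main result}\label{setting}

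All function spaces are taken over the torus $\T^N$. For $k\in\Z$ and $r\in(1,\infty)$, the norm of the Sobolev space $W^{k,r}$ is written $\|\cdot\|_{k,r}$. The time $T>0$ is fixed.

The setting is that of \cite{hof}. Thus $-\A$ is a strongly elliptic differential operator of order $2l$ with $C^\infty$ coefficients, formally symmetric and positive, with $0$ in its resolvent set. The nonlinear terms are
$$F(z)=\sum_{|\alpha|\leq2l-1}a_\alpha\D^\alpha f_\alpha(z),\qquad \sigma(z)\,\dif W=\sum_{i=1}^d\sigma_i(\cdot,z)\,\dif W_i,$$
where $a_\alpha\in\R$ and $W=(W_1,\dots,W_d)$ is a standard Wiener process on a stochastic basis $(\Omega,\F,(\F_t),\mathbb{P})$ satisfying the usual conditions. The datum $u_0$ is $\F_0$-measurable. For a function $G$ on $\T^N\times\R$ we abbreviate $G(\cdot,z(\cdot))$ to $G(z)$.

We use the following results without proof.

\begin{enumerate}
\item[(A)] \emph{Elliptic theory} (see \cite[Section 7.3]{pazy}, \cite{ahs}, \cite[Chapter XI]{taylor}). For $r\in(1,\infty)$ and $k\in\Z$, the map $\A:W^{k+2l,r}\to W^{k,r}$ is an isomorphism. With domain $W^{2l,r}$, the operator $\A$ generates an analytic $C_0$-semigroup $\Sg$ on $L^r$, and these semigroups are consistent in $r$. In particular, $\Sg(t)$ and $t\A\Sg(t)$ are bounded on $L^r$ uniformly in $t\in(0,1]$.

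\item[(B)] \emph{Interpolation} (see \cite[Theorem 6.4.5]{bl}, which passes to $\T^N$ by a partition of unity). Let $k_0<k<k_1$ be integers, let $r_0,r_1\in(1,\infty)$, and define $\theta$ and $r$ by $k=(1-\theta)k_0+\theta k_1$ and $\frac1r=\frac{1-\theta}{r_0}+\frac\theta{r_1}$. Then $W^{k,r}$ is the complex interpolation space $[W^{k_0,r_0},W^{k_1,r_1}]_\theta$. In particular,
\begin{equation}\label{interp}
\|z\|_{k,r}\leq C\|z\|_{k_0,r_0}^{1-\theta}\|z\|_{k_1,r_1}^{\theta}.
\end{equation}

\item[(C)] \emph{Maximal inequality} (see \cite[Theorem 4.5]{nv}; it goes back to \cite{dkz}, \cite{brz}). Let $X=W^{k,r}$ with $k\in\N_0$ and $r\in[2,\infty)$, let $\rho\in(2,\infty)$, and let $S$ be a $C_0$-semigroup on $X$. If $h\in L^\rho(\Omega\times(0,1);X)$ is progressively measurable, then its stochastic convolution with $S$ has a version with continuous paths in $X$, and
$$\E\sup_{t\leq1}\Big\|\int_0^tS(t-s)h(s)\,\dif W_i(s)\Big\|_X^\rho\leq C\,\E\int_0^1\|h(s)\|_X^\rho\,\dif s,$$
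where $C$ depends only on $X$, $\rho$ and $S$.
\end{enumerate}

By a solution of \eqref{eq} we mean, as in \cite{hof}, a mild solution. This is an adapted process, here with continuous paths in $L^2$, such that
\begin{equation}\label{mild}
u(t)=\Sg(t)u_0+\int_0^t\Sg(t-s)F(u(s))\,\dif s+\int_0^t\Sg(t-s)\sigma(u(s))\,\dif W(s)
\end{equation}
almost surely for each $t\in[0,T]$. The action of $\Sg$ on distributions is recalled in the proof of Proposition \ref{linear}.

We can now state Hofmanov\'a's theorem. Its original formulation also asks that $f_\alpha\in C^{2l-1}(\R)$, which we do not need.

\begin{thm}\label{main}
Let $p\in[2,\infty)$, $q\in(2,\infty)$ and $m\in\N$. Suppose that the functions $f_\alpha\in C^m(\R)$ and $\sigma_i\in C^m(\T^N\times\R)$ have bounded derivatives of orders $1,\dots,m$, and that
$$u_0\in L^q(\Omega;W^{m,p})\cap L^{mq}(\Omega;W^{1,mp}).$$
Then \eqref{eq} has exactly one solution $u$ in $L^q(\Omega;C([0,T];L^2))$. It belongs to the space $L^q(\Omega;C([0,T];W^{m,p}))$ and satisfies
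$$\E\sup_{0\leq t\leq T}\|u(t)\|_{m,p}^q\leq C\big(1+\E\|u_0\|_{m,p}^q+\E\|u_0\|_{1,mp}^{mq}\big),$$
with $C$ independent of $u_0$.
\end{thm}

\begin{cor}\label{holder}
Let $q$, $m$, $f_\alpha$ and $\sigma_i$ be as above, and let $u_0\in L^{mq}(\Omega;C^m)$. Then $u\in L^q(\Omega;C([0,T];C^{m-1,\lambda}))$ for every $\lambda\in(0,1)$.
\end{cor}

In \cite[Corollary 2.2]{hof} only the $q$-th moment of $u_0$ is listed. The deduction from the theorem uses the moment of order $mq$, so we have included it.

\section{Preliminaries}\label{prelim}

Fix $p$, $q$ and $m$ as in Theorem \ref{main}. We put $X_k=W^{k,mp/k}$ for $k=1,\dots,m$ and define
\begin{equation*}
\Phi(z)=1+\sum_{k=1}^m\|z\|_{X_k}^{mq/k},\qquad z\in L^2,
\end{equation*}
where $\|z\|_{X_k}=\infty$ if $z\notin X_k$. The last term of the sum is $\|z\|_{m,p}^q$.

Each $X_k$ is reflexive and continuously embedded in $L^2$, so its closed balls are closed in $L^2$. Hence $\Phi$ is lower semicontinuous on $L^2$. Since $X_k$ is separable, it also follows that its Borel sets are Borel in $L^2$. An $X_k$-valued map is therefore measurable as soon as it is measurable in $L^2$.

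\begin{prop}[Linear growth]\label{growth}
If $G\in C^m(\T^N\times\R)$ has bounded derivatives of orders $1,\dots,m$, then
$$\Phi(G(z))\leq C\,\Phi(z),\qquad z\in L^2.$$
\end{prop}

\begin{proof}
Let $z$ be smooth, and consider the function
$$R=1+|z|+\sum_{1\leq|\beta|\leq m}|\D^\beta z|^{1/|\beta|}.$$
For $|\beta|=k$ we have $\big\||\D^\beta z|^{1/k}\big\|_{L^{mp}}=\|\D^\beta z\|_{L^{mp/k}}^{1/k}$, so $\|R\|_{L^{mp}}^{mq}\leq C\Phi(z)$.

Let $1\leq|\beta|\leq m$. By the chain rule, $\D^\beta[G(z)]$ is a finite sum of terms
$$g(z)\,\D^{\beta_1}z\cdots\D^{\beta_j}z,\qquad j\geq0,\quad\beta_i\neq0,\quad|\beta_1|+\dots+|\beta_j|\leq|\beta|,$$
where $g$ is one of the bounded derivatives of $G$. As $|\D^{\beta_i}z|\leq R^{|\beta_i|}$ and $R\geq1$, each term is bounded by $CR^{|\beta|}$. Moreover, $|G(z)|\leq C(1+|z|)\leq CR$. Thus, for $k=1,\dots,m$,
$$\|G(z)\|_{X_k}^{mq/k}\leq C\|R^k\|_{L^{mp/k}}^{mq/k}=C\|R\|_{L^{mp}}^{mq}\leq C\Phi(z),$$
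and we sum over $k$.

For general $z$, the mollifications $z_n$ satisfy $\Phi(z_n)\leq\Phi(z)$, and $G(z_n)\to G(z)$ in $L^2$ because $G$ is Lipschitz. The claim follows by lower semicontinuity.
\end{proof}

The second estimate concerns the two kinds of convolution in \eqref{mild},
\begin{equation}\label{conv}
\int_0^t\Sg(t-s)\D^\alpha h(s)\,\dif s\quad(|\alpha|\leq2l-1),\qquad\int_0^t\Sg(t-s)h(s)\,\dif W_i(s).
\end{equation}

\begin{prop}[Convolutions]\label{linear}
Let $X=W^{k,r}$ with $k\in\N_0$ and $r\in[2,\infty)$. Then $\Sg$ is a $C_0$-semigroup on $X$. Let $\rho\in(2,\infty)$ and $\tau\in(0,1]$, let $h$ be a progressively measurable $X$-valued process with $\E\sup_{t\leq\tau}\|h(t)\|_X^\rho<\infty$, and let $Ih(t)$ be any of the integrals \eqref{conv}. Then $Ih$ is adapted, has continuous paths in $X$, and
$$\E\sup_{t\leq\tau}\|Ih(t)\|_X^\rho\leq C\tau^{1/l}\,\E\sup_{t\leq\tau}\|h(t)\|_X^\rho,$$
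with $C$ independent of $\tau$ and $h$.
\end{prop}

\begin{proof}
By (A), the formula $\Sg(t)=\A^{-j}\Sg(t)\A^j$ defines $\Sg$ consistently as a $C_0$-semigroup on every $W^{2lj,r}$, $j\in\Z$, and
$$\|\Sg(t)z\|_{n,r}\leq C\|z\|_{n,r},\qquad\|\Sg(t)z\|_{n+2l,r}\leq Ct^{-1}\|z\|_{n,r},\qquad t\in(0,1],$$
for $n\in2l\Z$. By (B), both bounds hold for all $n\in\Z$. The first one gives strong continuity on $X$, since $W^{2lj,r}$ is dense in $X$ for $2lj\geq k$. Taking $n=k-2l+1$ and applying \eqref{interp} to $\Sg(t)\D^\alpha z$, we also get
\begin{equation}\label{smoothing}
\|\Sg(t)\D^\alpha z\|_X\leq Ct^{-1+\frac1{2l}}\|\D^\alpha z\|_{n,r}\leq Ct^{-1+\frac1{2l}}\|z\|_X.
\end{equation}

For the deterministic integral, \eqref{smoothing} yields $\|Ih(t)\|_X\leq C\tau^{1/(2l)}\sup_s\|h(s)\|_X$ pathwise, and $\tau^{\rho/(2l)}\leq\tau^{1/l}$. To see continuity, stop the integration at $(t-\varepsilon)^+$. The result is the convolution of $\Sg$ with the bounded $X$-valued function $\Sg(\varepsilon)\D^\alpha h$, evaluated at $(t-\varepsilon)^+$, so it is continuous in $t$. By \eqref{smoothing}, it converges to $Ih(t)$ uniformly as $\varepsilon\to0$.

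For the stochastic integral, apply (C) to $h\mathbf{1}_{[0,\tau]}$ and use $\tau\leq\tau^{1/l}$.
\end{proof}

\section{Proof of the main result}\label{proof}

We first solve the equation with both the hypothesis and the conclusion expressed through $\Phi$. It then only remains to estimate $\Phi(u_0)$.

\begin{prop}[Fixed point in an invariant set]\label{fixed}
Let $f_\alpha$ and $\sigma_i$ be as in Theorem \ref{main}, and let $\E\Phi(u_0)<\infty$. Then \eqref{eq} has exactly one solution $u$ in $L^q(\Omega;C([0,T];L^2))$. Its paths are continuous in each $X_k$, and
$$\E\sup_{t\leq T}\Phi(u(t))\leq C\,\E\Phi(u_0),$$
with $C$ independent of $u_0$.
\end{prop}

\begin{proof}
For $\tau\in(0,1]$, let $\Hs$ be the Banach space of adapted processes in the space $L^q(\Omega;C([0,\tau];L^2))$. On $[0,\tau]$, equation \eqref{mild} reads $u=\K u$, where
$$\K v=\Sg(\cdot)u_0+\sum_jI_j\big[G_j(v)\big].$$
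The sum is finite, each $I_j$ is one of the convolutions \eqref{conv}, and each $G_j$ is one of the functions $a_\alpha f_\alpha$, $\sigma_i$. The maps $z\mapsto G_j(z)$ are Lipschitz on $L^2$. By Proposition \ref{linear} with $X=L^2$ and $\rho=q$, the map $\K$ sends $\Hs$ into itself and
\begin{equation}\label{contr}
\|\K v-\K w\|_\Hs^q\leq C_0\tau^{1/l}\|v-w\|_\Hs^q.
\end{equation}

Put $\Psi(v)=\E\sup_{t\leq\tau}\Phi(v(t))$, and let $v\in\Hs$ satisfy $\Psi(v)<\infty$. By Proposition \ref{growth},
$$\E\sup_{t\leq\tau}\|G_j(v(t))\|_{X_k}^{mq/k}\leq C\Psi(v),\qquad k=1,\dots,m.$$
Since $mp/k\geq2$ and $mq/k>2$, Proposition \ref{linear} applies to $G_j(v)$ with $X=X_k$ and $\rho=mq/k$. The integrals in $X_k$ agree with those in $L^2$, as the embedding is continuous. Hence $\K v$ has continuous paths in each $X_k$, and summation over $k$ gives
\begin{equation}\label{invar}
\Psi(\K v)\leq C_0\,\E\Phi(u_0)+C_0\tau^{1/l}\,\Psi(v).
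\end{equation}
We take the same $C_0\geq1$ in \eqref{contr} and \eqref{invar}. It does not depend on $\tau$, on $u_0$ or on the stochastic basis.

Choose $\tau$ so that $C_0\tau^{1/l}\leq\frac12$ and $T/\tau\in\N$. Then $\K$ is a contraction of $\Hs$, and by \eqref{invar} it maps the set
$$\mathscr{B}=\big\{v\in\Hs;\ \Psi(v)\leq2C_0\,\E\Phi(u_0)\big\}$$
into itself. This set contains $0$, and it is closed. Indeed, if $v_n\to v$ in $\Hs$, then a subsequence converges almost surely in $C([0,\tau];L^2)$. Along it,
$$\sup_{t\leq\tau}\Phi(v(t))\leq\liminf_n\,\sup_{t\leq\tau}\Phi(v_n(t))$$
by lower semicontinuity, and Fatou's lemma applies. Consequently, the unique fixed point $u\in\Hs$ lies in $\mathscr{B}$. As $u=\K u$ and $\Psi(u)<\infty$, its paths are continuous in each $X_k$.

Finally, $\E\Phi(u(\tau))\leq2C_0\,\E\Phi(u_0)$, so the argument can be repeated from time $\tau$ with the same step. By the semigroup property, solving \eqref{mild} on $[0,T]$ is equivalent to solving it successively on the $T/\tau$ subintervals. This gives existence, uniqueness and the estimate with $C=\sum_{n=1}^{T/\tau}(2C_0)^n$.
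\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $a=\|u_0\|_{1,mp}+\|u_0\|_{m,p}^{1/m}$, so that $\|u_0\|_{X_1}\leq a$ and $\|u_0\|_{X_m}\leq a^m$. For $1<k<m$, set $\theta=\frac{k-1}{m-1}$. Then $k=1-\theta+\theta m$ and $\frac{k}{mp}=\frac{1-\theta}{mp}+\frac\theta p$, and \eqref{interp} gives $\|u_0\|_{X_k}\leq Ca^k$. Therefore
$$\Phi(u_0)\leq1+Ca^{mq}\leq C\big(1+\|u_0\|_{m,p}^q+\|u_0\|_{1,mp}^{mq}\big).$$
Since $X_m=W^{m,p}$ and $\|z\|_{m,p}^q\leq\Phi(z)$, the theorem follows from Proposition \ref{fixed}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{holder}]
Theorem \ref{main} applies for every $p\in[2,\infty)$, and by uniqueness the solution does not depend on $p$. If $1-N/p>\lambda$, then $W^{m,p}$ embeds continuously in $C^{m-1,\lambda}$.
\end{proof}

\begin{rem}
For $m\geq2l$ the solution is strong, that is,
$$u(t)=u_0+\int_0^t\big[\A u(s)+F(u(s))\big]\dif s+\int_0^t\sigma(u(s))\,\dif W(s)\quad\text{in }L^p.$$
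All terms are defined in $L^p$ by Propositions \ref{growth} and \ref{fixed}. Tested against an eigenfunction of $\A$, equation \eqref{mild} becomes the scalar variation of constants formula for this identity, and the eigenfunctions are complete in $L^2$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{af} D.~R. Adams, M. Frazier, \emph{Composition operators on potential spaces}, Proc. Amer. Math. Soc. \textbf{114} (1992), 155--165.

\bibitem{av} A. Agresti, M. Veraar, \emph{Nonlinear parabolic stochastic evolution equations in critical spaces. Part II. Blow-up criteria and instantaneous regularization}, J. Evol. Equ. \textbf{22} (2022); arXiv:2012.04448.

\bibitem{ahs} H. Amann, M. Hieber, G. Simonett, \emph{Bounded $H_\infty$-calculus for elliptic operators}, Differential Integral Equations \textbf{7} (1994), 613--653.

\bibitem{aa} A.~Val. Antoniouk, A.~Vict. Antoniouk, \emph{Nonlinear-estimate approach to the regularity of infinite-dimensional parabolic problems}, Ukrainian Math. J. \textbf{58} (2006).

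\bibitem{bl} J. Bergh, J. L\"ofstr\"om, \emph{Interpolation Spaces. An Introduction}, Springer, Berlin, 1976.

\bibitem{brz} Z. Brze\'zniak, \emph{On stochastic convolution in Banach spaces and applications}, Stochastics Stochastics Rep. \textbf{61} (1997), 245--295.

\bibitem{dkz} G. Da Prato, S. Kwapie\'n, J. Zabczyk, \emph{Regularity of solutions of linear stochastic equations in Hilbert spaces}, Stochastics \textbf{23} (1987), 1--23.

\bibitem{ddh} A. Debussche, S. de Moor, M. Hofmanov\'a, \emph{A regularity result for quasilinear stochastic partial differential equations of parabolic type}, SIAM J. Math. Anal. \textbf{47} (2015), 1590--1614.

\bibitem{gr} I. Gy\"ongy, C. Rovira, \emph{On $L^p$-solutions of semilinear stochastic partial differential equations}, Stochastic Process. Appl. \textbf{90} (2000), 83--108.

\bibitem{hof} M. Hofmanov\'a, \emph{Strong solutions of semilinear stochastic partial differential equations}, NoDEA Nonlinear Differential Equations Appl. \textbf{20} (2013), 757--778. Statements are quoted from arXiv:1202.2029.

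\bibitem{kato} T. Kato, \emph{On nonlinear Schr\"odinger equations}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{46} (1987), 113--129.

\bibitem{krylov} N.~V. Krylov, \emph{An analytic approach to SPDEs}, in: Stochastic Partial Differential Equations: Six Perspectives, Math. Surveys Monogr. 64, Amer. Math. Soc., Providence, 1999, 185--242.

\bibitem{nv} J. van Neerven, M. Veraar, \emph{Maximal estimates for stochastic convolutions in 2-smooth Banach spaces and applications to stochastic evolution equations}, Philos. Trans. Roy. Soc. A \textbf{378} (2020). Title and numbering as in arXiv:2006.08325.

\bibitem{pazy} A. Pazy, \emph{Semigroups of Linear Operators and Applications to Partial Differential Equations}, Springer, New York, 1983.

\bibitem{rs} T. Runst, W. Sickel, \emph{Sobolev Spaces of Fractional Order, Nemytskij Operators, and Nonlinear Partial Differential Equations}, de Gruyter, Berlin, 1996.

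\bibitem{taylor} M.~E. Taylor, \emph{Pseudodifferential Operators}, Princeton University Press, Princeton, 1981.

\end{thebibliography}

\end{document}
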